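\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\def\er{\mathbb R}
\def\te{\mathbb T}
\def\zet{\mathbb Z}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\U{\mathcal U}
\def\dist{\operatorname{dist}}
\def\spt{\operatorname{spt}}
\def\tr{\operatorname{tr}}
\def\BV{\textit{BV}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\title{On Lipschitz and Sobolev conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^1$ conjugacy between arbitrary $C^{1+\alpha}$ expanding
maps is $C^{1+\ep}$, and that a Sobolev conjugacy gains both smoothness and
integrability. On the other hand, we construct real analytic expanding maps
and Anosov diffeomorphisms which are bi-Lipschitz conjugate but not $C^1$
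conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\to M$ and $g\colon N\to N$ be two expanding maps, or two Anosov
diffeomorphisms, of closed connected $d$-dimensional manifolds. Let $h$ be a
conjugacy between them, that is, a homeomorphism with $h\circ f=g\circ h$.
In general $h$ is merely H\"older continuous. One may ask whether it has to be
$C^1$, or even $C^{1+\ep}$, as soon as it has one derivative in a weak sense.
For expanding maps of the circle, Shub and Sullivan \cite{SS} proved that an
absolutely continuous conjugacy is smooth. The corresponding result for Anosov
diffeomorphisms of $\te^2$ is due to de la Llave \cite{L}, who also found
that in higher dimensions a conjugacy between analytic systems can be $C^k$
without being $C^{k+1}$.
Kalinin, Sadovskaya and Wang \cite{KSW1} showed that a conjugacy in $W^{1,q}$,
$q>d$, is $C^{1+\ep}$ if $g$ is a hyperbolic toral automorphism and $f$ is
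$C^1$-close to it. For global results with linear $g$ see \cite{KSW3} and
\cite{KS}. Gogolev and Rodriguez Hertz \cite{GRH} extended the Shub--Sullivan
theorem to an open and dense set of expanding maps in any dimension.

Each of these rigidity results needs low dimension, a linear model or
genericity. Whether Lipschitz continuity or weak differentiability suffices for
$C^1$ regularity is among the questions listed in the survey \cite{KSW2}. It is
answered there near linear maps, whereas for a nonlinear Anosov diffeomorphism
and its perturbation the smoothness problem is described as open apart from
special cases. The difficulty is that $Dh$ is only a measurable conjugacy
between the derivative cocycles. Such conjugacies can be discontinuous, see
Pollicott and Walkden \cite{PW}, and the usual criteria for continuity require
bunching or conformality.

We show that the answer to the Lipschitz question is negative, even for analytic
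maps. For expanding maps, however, both $C^1$ and Sobolev regularity always
improve:

\begin{thm}\label{t:main}
Let $h$ be a conjugacy between expanding maps $f$, $g$ of class $C^{1+\alpha}$,
$\alpha>0$.\\
{\rm(a)} If $h\in C^1$, then $h$ is a $C^{1+\ep}$ diffeomorphism for some
$\ep>0$.\\
{\rm(b)} If $h\in W^{1,q}$, $1\le q<\infty$, then $h\in W^{1+\ep,q'}$ for some
$\ep>0$ and $q'>q$.
\end{thm}

The derivative of a Sobolev conjugacy turns out to be H\"older continuous up to
a nilpotent term, see Lemma \ref{l:nil}. This leads to a version of the
Shub--Sullivan theorem in all dimensions.

\begin{thm}\label{t:rigid}
Let $f$, $g$, $h$ be as in Theorem \ref{t:main}. Suppose that $h\in W^{1,1}$ and
that its Jacobian $J_h$ is nonzero on a set of positive measure. Then\\
{\rm(a)} $|J_h|$ agrees a.e.\ with a positive H\"older function,\\
{\rm(b)} $Df^n(z)$ and $Dg^n(h(z))$ have the same characteristic polynomial
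whenever $f^n(z)=z$,\\
{\rm(c)} $h$ is a $C^{1+\ep}$ diffeomorphism for some $\ep>0$, unless $Df$ has a
continuous invariant subbundle different from $0$ and $TM$,\\
{\rm(d)} if $h$ is Lipschitz, then it is bi-Lipschitz and it is a uniform limit
of diffeomorphisms.
\end{thm}

By the area formula, the assumption on $J_h$ holds for every Lipschitz
conjugacy. Thus the expanding maps of exotic tori found by Farrell and Jones
\cite{FJ} are not Lipschitz conjugate to any expanding map of the standard torus.

Theorem \ref{t:main} has no counterpart for $\BV$. Indeed, a conjugacy between
circle maps is monotone, but it is not in $W^{1,1}$ if the multipliers at
corresponding fixed points differ. The failure at the Lipschitz end is less
evident, and it is our other main result.

\begin{thm}\label{t:example}
There exists an analytic family $(F_t)_{t\in\er}$ of real analytic expanding maps
of $\te^2$ with the following properties. Any two maps $F_t$ are conjugate by a
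volume preserving bi-Lipschitz homeomorphism, but for each $t$ there are only
countably many $t'$ such that $F_t$ and $F_{t'}$ are conjugate by a $C^1$
diffeomorphism. There is also such a family of volume preserving Anosov
diffeomorphisms of $\te^4$.
\end{thm}

In particular, the maps in question can be chosen arbitrarily close to each
other. Finally, Theorem \ref{t:main}(a) does not extend to Anosov diffeomorphisms
of finite smoothness.

\begin{thm}\label{t:finite}
For each integer $r\ge2$ there exist two $C^r$ Anosov diffeomorphisms of $\te^4$
which are conjugate by a $C^1$ diffeomorphism, but not by a $C^{1+\ep}$
diffeomorphism for any $\ep>0$.
\end{thm}

We do not know whether this can happen for $r=\infty$, nor whether the assumption
on $J_h$ in Theorem \ref{t:rigid} can be dropped.

Our tool is a H\"older family of seminorms which the inverse branches of $f$
multiply, on average, by a constant $\rho$. For sets of matrices such norms go
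back to Barabanov \cite{Bar} and, in the $L^q$ version, to Protasov \cite{Pro}.
Bochi and Garibaldi \cite{BG} constructed extremal norms for fiber bunched
cocycles. We need no bunching, because the base is expanding. The model for
Theorem \ref{t:main} is the theory of refinement equations, where the regularity
of solutions is governed by a joint spectral radius, see Daubechies and Lagarias
\cite{DL}, Colella and Heil \cite{CH} and Jia \cite{Jia}.

The positive results and Theorem \ref{t:example} part ways in the case
$\rho=1$. There our proof approximates $Dh$ by continuous functions, which is
impossible in $L^\infty$, and the example realizes exactly this case. All our
examples are skew products of the type introduced by de la Llave \cite{L}, taken
over a nonlinear base. Bounded discontinuous invariant graphs caused by a neutral
periodic fiber were studied by Walkden and Withers \cite{WW}. In Theorem
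\ref{t:example} we make such a graph appear as the derivative of a conjugacy.

\section{Preliminaries}

Until Section \ref{s:examples}, $f$ is a $C^{1+\alpha}$ expanding map of $M$.
This means that $|Df\,v|\ge\lambda|v|$ for some $\lambda>1$ and some smooth
Riemannian metric. The letters $C$, $c$ denote positive constants which may change
from line to line. A function $u\in L^q(M)$ belongs to $W^{\ep,q}$, $0<\ep<1$, if
$$
\int_M\int_M\frac{|u(x)-u(x')|^q}{\dist(x,x')^{d+\ep q}}\,dx\,dx'<\infty .
$$
We embed $M$ and $N$ smoothly in Euclidean spaces and write $h\in W^{1+\ep,q}$ if
$h\in W^{1,q}$ and $Dh\in W^{\ep,q}$.

The following facts are classical.

\begin{prop}[\cite{Sh}, {\cite[Chapter III]{Ma}}, see also \cite{GRH}]
\label{p:classical}
The set $\bigcup_nf^{-n}(x)$ is dense for every $x\in M$. The map $f$ preserves a
probability measure $m$ with a positive H\"older density $\varrho$. Every
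conjugacy between expanding maps is H\"older continuous.
\end{prop}

We call $Z\subset M$ \emph{backward invariant} if $f^{-1}(Z)\subset Z$. By
Proposition \ref{p:classical}, a closed backward invariant set is either empty or
all of $M$. Decreasing $\alpha$, we assume that $\alpha<1$ and that all the given
H\"older data have exponent $\alpha$.

Set
$$
\gamma(y)=\frac{\varrho(y)}{\varrho(fy)\,|J_f(y)|},\qquad
\gamma_n(y)=\gamma(y)\gamma(fy)\cdots\gamma(f^{n-1}y).
$$
Since $m$ is invariant, the sum of $\gamma_n$ over $f^{-n}(x)$ is $1$.
Fix $q\in[1,\infty]$. For a scalar or vector function $u$ on $f^{-n}(x)$ we write
$$
\|u\|_{x,n}=\|u(y)\|_{x,n}
=\Bigl(\sum_{y\in f^{-n}(x)}\gamma_n(y)|u(y)|^q\Bigr)^{1/q},
$$
with the maximum of $|u|$ in its place if $q=\infty$. For $q<\infty$, a change of
variables gives
\begin{equation}\label{average}
\int_M\|u\|_{x,n}^q\,dm(x)=\int_M|u|^q\,dm .
\end{equation}

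Fix $\delta_0>0$ smaller than the injectivity radius of $M$. If
$\dist(x,x')\le\delta_0$, then each $y\in f^{-n}(x)$ determines an inverse branch
of $f^n$ on the closed ball of radius $\delta_0$ about $x$. We denote the value of
this branch at $x'$ by $y'$. Then $y\mapsto y'$ is a bijection of $f^{-n}(x)$ onto
$f^{-n}(x')$ and $\dist(y,y')\le\lambda^{-n}\dist(x,x')$. Summing a geometric
series we get $|\log\gamma_n(y)-\log\gamma_n(y')|\le C\dist(x,x')^\alpha$. Hence
\begin{equation}\label{distortion}
\bigl|\,\|u(y')\|_{x,n}-\|u\|_{x',n}\bigr|\le C\dist(x,x')^\alpha\,\|u\|_{x',n}
\end{equation}
with $C$ independent of $n$.

\begin{defin}\label{d:cocycle}
A \emph{bundle} $V$ is a family of subspaces $V_x\subset\er^k$, $x\in M$, whose
orthogonal projections $P_x$ depend $\alpha$-H\"older continuously on $x$.
A \emph{cocycle} on $V$ is a family of linear isomorphisms
$T_y\colon V_{fy}\to V_y$. We extend them by zero on $V_{fy}^\perp$ and require
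that the resulting matrices are $\alpha$-H\"older in $y$. We write
$T^n_y=T_yT_{fy}\cdots T_{f^{n-1}y}$ and $T^0_y=I$. A subbundle $K$ is
\emph{invariant} if $T_yK_{fy}=K_y$ for all $y$.
\end{defin}

\begin{defin}\label{d:radius}
Let
$$
a_n=\sup\bigl\{\|T^n_yw\|_{x,n}\colon x\in M,\ |w|\le1\bigr\}.
$$
This sequence is submultiplicative, so that $\rho_q(V)=\lim_na_n^{1/n}$ exists.
Since the maps $T_y$ have uniformly bounded inverses, $\rho_q(V)>0$ unless $V=0$.
For an invariant subbundle $K$, the number $\rho_q(K)$ refers to the restricted
cocycle.
\end{defin}

If $u$ is a section of $V$, then \eqref{average} yields
\begin{equation}\label{pullback}
\|T^n(u\circ f^n)\|_{L^q(m)}\le a_n\|u\|_{L^q(m)},
\end{equation}
and the same is obvious for $q=\infty$.

For a function $p\ge0$ on $M\times\er^k$ we define
$$
\B p(x,w)=\|p(y,T_yw)\|_{x,1}.
$$
The operator $\B$ is monotone, positively homogeneous and subadditive. If $p$ is a
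seminorm in $w$, then so is $\B p$. We have
$\B^np(x,w)=\|p(y,T^n_yw)\|_{x,n}$. In particular, the function $e(x,w)=|w|$
satisfies $\B^ne\le a_ne$.

\section{Invariant seminorm}

\begin{lemma}\label{l:seminorm}
Let $V\ne0$ and $\rho=\rho_q(V)$. There is a function $p\not\equiv0$ on
$M\times\er^k$ which is a seminorm in $w$ and satisfies
\begin{equation}\label{eigen}
\B p=\rho p,\qquad |p(x,w)-p(x',w)|\le C\dist(x,x')^\alpha|w|.
\end{equation}
\end{lemma}

\begin{proof}
Let $t>\rho$. The iterates of the map $p\mapsto e+t^{-1}\B p$, started at $0$,
increase and are bounded by $\sum_nt^{-n}a_n\,e$. Their limit $p_t$ is a seminorm
in $w$ and
\begin{equation}\label{resolvent}
p_t=e+t^{-1}\B p_t .
\end{equation}
Let $c_t$ be the least constant with $p_t\le c_te$. Then
$$
\B p_t=t(p_t-e)\le t(1-c_t^{-1})\,p_t .
$$
As $e\le p_t\le c_te$, iteration gives $\rho\le t(1-c_t^{-1})$. Therefore
$c_t\to\infty$ as $t\searrow\rho$.

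For $\delta\le\delta_0$ set
$$
\omega_\delta(x,w)=\sup\{|p_t(x,w)-p_t(x',w)|\colon \dist(x,x')\le\delta\}.
$$
If $\dist(x,x')\le\delta$ and $y\in f^{-1}(x)$, then
$$
|p_t(y,T_yw)-p_t(y',T_{y'}w)|\le
\omega_{\delta/\lambda}(y,T_yw)+Cc_t\delta^\alpha|w|.
$$
Together with \eqref{distortion} and \eqref{resolvent} this shows that
$$
\omega_\delta\le t^{-1}\B\,\omega_{\delta/\lambda}+Cc_t\delta^\alpha e,
$$
where $C$ does not depend on $t$. We iterate $n$ times and use
$\omega_{\delta/\lambda^n}\le c_te$ to obtain
$$
\omega_\delta\le t^{-n}a_nc_t\,e
+Cc_t\delta^\alpha\sum_{j<n}\rho^{-j}a_j\lambda^{-\alpha j}\,e .
$$
The first term tends to $0$ as $n\to\infty$. The series converges because
$a_j^{1/j}\to\rho$. Thus the functions $p_t/c_t$ satisfy the H\"older estimate in
\eqref{eigen} uniformly in $t$. By the Arzel\`a--Ascoli theorem they converge
locally uniformly along a sequence $t\searrow\rho$. The limit $p$ has maximum $1$
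on $\{|w|=1\}$. Dividing \eqref{resolvent} by $c_t$ we see that $\B p=\rho p$.
\end{proof}

\begin{lemma}\label{l:kernel}
The spaces $K_x=\{w\in V_x\colon p(x,w)=0\}$ form an invariant subbundle $K\ne V$.
Moreover,
\begin{equation}\label{coercive}
p(x,w)=p(x,P_xw)\ge c\dist(P_xw,K_x),\qquad w\in\er^k.
\end{equation}
\end{lemma}

\begin{proof}
The equality in \eqref{coercive} follows from $\B p=\rho p$, since
$T_yw=T_yP_{fy}w$. As $p\not\equiv0$, we have $K_x\ne V_x$ for some $x$.
The equation $\B p=\rho p$ also gives $T_yK_{fy}\subset K_y$, so that
$\dim K_y\ge\dim K_{fy}$. The function $\dim K_x$ is upper semicontinuous. The set
where it is maximal is therefore closed and backward invariant, and the dimension
is constant. It follows that $K_x$ depends continuously on $x$, and the inequality
in \eqref{coercive} holds by compactness. Finally, for a unit vector $w\in K_x$ we
have
$$
\dist(w,K_{x'})\le|w-P_{x'}w|+c^{-1}p(x',w)\le C\dist(x,x')^\alpha .
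$$
Hence the projections onto $K_x$ are $\alpha$-H\"older.
\end{proof}

\section{Twisted equation}

In this section $b$ is an $\alpha$-H\"older section of $V$, and $s$ is a section of
$V$ which solves
\begin{equation}\label{twisted}
s(y)=T_y\,s(fy)+b(y)\qquad\text{for a.e. }y\in M.
\end{equation}
We assume that $s\in L^q$ if $q<\infty$, and that $s$ is \emph{continuous} if
$q=\infty$. We say that $x$ is \emph{good} if \eqref{twisted} holds at all points of
$\bigcup_nf^{-n}(x)$. Since $f$ maps null sets to null sets, almost every point is
good.

\begin{lemma}\label{l:key}
Let $p$ be a seminorm in $w$ which satisfies \eqref{eigen} with some $\rho\ge1$ and
$p(x,w)\ge c|P_xw|$. Then $s$ agrees a.e.\ with an $\alpha$-H\"older section.
\end{lemma}

\begin{proof}
The assumptions imply $a_n\le C\rho^n$. For good $x$ we iterate \eqref{twisted} and
get
\begin{equation}\label{growth}
\|s\|_{x,n}\le a_n|s(x)|+C\sum_{j<n}a_j\le C(n+1)\rho^n(1+|s(x)|).
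\end{equation}
Let $x$, $x'$ be good points with $\delta:=\dist(x,x')\le\delta_0$ and set
$$
E_n=\bigl\|p\bigl(y,s(y)-s(y')\bigr)\bigr\|_{x,n}.
$$
If $y\in f^{-n}(x)$ and $z\in f^{-1}(y)$, then
$$
s(z)-s(z')=T_z\bigl(s(y)-s(y')\bigr)+(T_z-T_{z'})s(y')+b(z)-b(z').
$$
We apply $p(z,\cdot)$ and then $\|\cdot\|_{x,n+1}$. Since $\B p=\rho p$, the first
term on the right has norm exactly $\rho E_n$. The others are estimated by
\eqref{distortion} and \eqref{growth}. Thus
$$
E_{n+1}\ge\rho E_n-C(\lambda^{-n}\delta)^\alpha(n+1)\rho^n(1+|s(x')|).
$$
Dividing by $\rho^{n+1}$, summing and using $\rho\ge1$, we arrive at
\begin{equation}\label{persist}
E_0\le E_n+C\delta^\alpha(1+|s(x')|),\qquad n=1,2,\dots
\end{equation}

We claim that $\liminf_nE_n=0$ for a.e.\ pair $(x,x')$. If $q=\infty$, this follows
from the uniform continuity of $s$. If $q<\infty$ and $\tilde s\colon M\to\er^k$ is
continuous, then
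$$
E_n\le C\bigl(\|s-\tilde s\|_{x,n}+\|s-\tilde s\|_{x',n}\bigr)+o(1)
$$
uniformly in $x$, $x'$. By \eqref{average} and the density of continuous functions,
$E_n\to0$ in $L^q(m\times m)$ on $\{\dist(x,x')\le\delta_0\}$. This proves the claim.

Now, \eqref{persist} gives
$$
|s(x)-s(x')|\le c^{-1}E_0+|(P_x-P_{x'})s(x')|\le C\delta^\alpha(1+|s(x')|)
$$
for a.e.\ such pair. By the Fubini theorem $s$ is essentially bounded, and then the
same inequality shows that it has an $\alpha$-H\"older representative.
\end{proof}

\begin{thm}\label{t:split}
There exist an invariant subbundle $W\subset V$ with $\rho_q(W)<1$ and an
$\alpha$-H\"older section $s_0$ of $V$ such that $s-s_0\in W$ a.e.
\end{thm}

\begin{proof}
We use induction on the rank of $V$. If $\rho_q(V)<1$, we take $W=V$ and $s_0=0$.
Otherwise, let $p$ and $K$ be as in Lemmas \ref{l:seminorm} and \ref{l:kernel}, and
let $R_x$ be the orthogonal projection onto $V_x\cap K_x^\perp$. Since $K$ is
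invariant, $R_yT_yR_{fy}$ is a cocycle on $V\cap K^\perp$, and $s_1=Rs$ solves
\eqref{twisted} for this cocycle with $Rb$ in place of $b$. As $p(x,w)=p(x,R_xw)$,
the function $p$ satisfies \eqref{eigen} for the new cocycle too, and
$p(x,w)\ge c|R_xw|$ by \eqref{coercive}. By Lemma \ref{l:key}, $s_1$ is
$\alpha$-H\"older.

The section $s-s_1$ of $K$ solves \eqref{twisted} with the H\"older term
$b+T(s_1\circ f)-s_1$. This term lies in $K$ a.e., and hence everywhere. The rank of
$K$ is smaller than that of $V$, so that the induction hypothesis applies to $s-s_1$.
\end{proof}

\begin{thm}\label{t:improve}
If $q=\infty$, then $s$ is H\"older continuous. If $q<\infty$, then
$s\in W^{\ep,q'}$ for some $\ep>0$ and $q'>q$.
\end{thm}

\begin{proof}
Let $W$ and $s_0$ be as in Theorem \ref{t:split}. As above, $s-s_0$ solves
\eqref{twisted} in $W$ with a H\"older section $b_0$ of $W$. Choose
$\theta\in(\rho_q(W),1)$. Iterating the equation and using \eqref{pullback} on $W$, we
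obtain
$$
s-s_0=\sum_{n=0}^\infty u_n,\qquad u_n=T^n(b_0\circ f^n),\qquad
\|u_n\|_{L^q}\le C\theta^n .
$$
On the other hand, $\|u_n\|_{C^\alpha}\le C\Theta^n$ for some $\Theta>1$.

If $q=\infty$, then $\|u_n\|_{C^{\tau\alpha}}\le C(\theta^{1-\tau}\Theta^\tau)^n$,
which is summable for small $\tau>0$. If $q<\infty$, choose $\tau>0$ with
$\Theta^\tau\theta^q<1$ and set $q'=q+\tau$. Then
$\|u_n\|_{L^{q'}}^{q'}\le C(\Theta^\tau\theta^q)^n$ and
$$
|u_n(x)-u_n(x')|^{q'}\le
C\Theta^{\tau n}\dist(x,x')^{\tau\alpha}\bigl(|u_n(x)|^q+|u_n(x')|^q\bigr).
$$
For $\ep q'<\tau\alpha$ it follows that
$\|u_n\|_{W^{\ep,q'}}^{q'}\le C(\Theta^\tau\theta^q)^n$. Thus the series converges in
$W^{\ep,q'}$. This space also contains $s_0$, since $\ep<\alpha$.
\end{proof}

\section{Derivative of the conjugacy}

Let $h$ be as in Theorem \ref{t:main}. Let $V_x$ be the space of linear maps
$T_xM\to T_{h(x)}N$, viewed as matrices by means of the embeddings, and set
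\begin{equation}\label{howT}
T_yA=Dg(h(y))^{-1}A\,Df(y),\qquad A\in V_{fy}.
\end{equation}
Since $h$ is H\"older continuous, $V$ is a bundle and $T$ is a cocycle. If
$h\in W^{1,1}$, the chain rule applied to $h\circ f=g\circ h$ shows that $s=Dh$ solves
\eqref{twisted} with $b=0$.

\begin{proof}[Proof of Theorem \ref{t:main}]
The regularity of $Dh$ follows from Theorem \ref{t:improve} in both cases. In the case
(a), the set $\{J_h=0\}$ is closed and backward invariant. It is not all of $M$ by the
Sard theorem, and so it is empty. Hence $h$ is a diffeomorphism.
\end{proof}

For the rest of this section $h$ is as in Theorem \ref{t:rigid} and $q=1$.

\begin{proof}[Proof of Theorem \ref{t:rigid}{\rm(a)}]
The function $j=|J_h|^{1/d}$ is integrable and
\begin{equation}\label{jacobian}
j(y)=\Bigl|\frac{J_f(y)}{J_g(h(y))}\Bigr|^{1/d}\,j(fy)\qquad\text{a.e.}
\end{equation}
We apply Theorem \ref{t:split} to this scalar cocycle. The subbundle that we get is
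either the whole line bundle or $0$. In the first case $j=0$ a.e.\ by
\eqref{pullback}, which we have excluded. Thus $j$ has a H\"older representative. Its
zero set is closed and backward invariant, and therefore empty.
\end{proof}

From now on $j$ denotes this representative. We apply Theorem \ref{t:split} to $s=Dh$
and consider the affine spaces
$$
\A_x=s_0(x)+W_x .
$$
They depend continuously on $x$ and $Dh(x)\in\A_x$ a.e. Consequently,
$T_y\A_{fy}=\A_y$ for a.e.\ $y$, and then for all $y$.

\begin{lemma}\label{l:nil}
For every $x\in M$ and $A\in\A_x$ we have $|\det A|=j(x)^d$. Let $\U_x$ be the linear
span of all nonempty products of the maps $A^{-1}w$, where $A\in\A_x$ and $w\in W_x$.
Then $\U_x$ is a nilpotent algebra and
\begin{equation}\label{normal}
Df(y)\,\U_y\,Df(y)^{-1}=\U_{fy},\qquad y\in M.
\end{equation}
\end{lemma}

\begin{proof}
Almost every $x$ has the following properties: $s(x)\in\A_x$; for all $n$ and all
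$y\in f^{-n}(x)$ we have $s(y)=T^n_ys(x)$ and $|\det s(y)|=j(y)^d$; and
$\liminf_n\|s\|_{x,n}<\infty$. The last one follows from \eqref{average} and the Fatou
lemma. Fix such $x$, and let $A_i\in\A_x$, $w_i\in W_x$, $i=1,\dots,\ell$. With
$\theta\in(\rho_1(W),1)$, the $\gamma_n$-average of
$$
|s(y)|+\theta^{-n}\sum_{i=1}^\ell\bigl(|T^n_y(A_i-s(x))|+|T^n_yw_i|\bigr)
$$
over $y\in f^{-n}(x)$ is bounded along a sequence of $n$. Along this sequence we can
therefore choose $y_n\in f^{-n}(x)$ such that $s(y_n)$ is bounded and
$$
T^n_{y_n}A_i-s(y_n)\to0,\qquad T^n_{y_n}w_i\to0 .
$$
By \eqref{howT} and \eqref{jacobian},
$$
\frac{|\det A_i|}{j(x)^d}=\frac{|\det T^n_{y_n}A_i|}{j(y_n)^d}\to1 .
$$
Thus $|\det A_i|=j(x)^d$, and the inverses of $T^n_{y_n}A_i$ are bounded. Further,
\begin{equation}\label{conjugate}
(T^n_yA)^{-1}\,T^n_yw=Df^n(y)^{-1}A^{-1}w\,Df^n(y).
\end{equation}
Hence the product $A_1^{-1}w_1\cdots A_\ell^{-1}w_\ell$ is similar to maps which tend to
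$0$, so that its trace vanishes.

The identities for the determinant and for the traces extend to all $x$ by continuity.
If $u\in\U_x$, then $\tr u^i=0$ for all $i\ge1$, and so $u$ is nilpotent. By Levitzki's
theorem \cite{RR}, an algebra of nilpotent matrices is strictly triangular in a suitable
basis. Therefore $\U_x^d=0$. Finally, \eqref{normal} follows from \eqref{conjugate} with
$n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}{\rm(b)--(d)}]
(b) Write $\Phi=Df^n(z)$ and $\Gamma=Dg^n(h(z))$. Choose $A\in\A_z$ and set
$\tilde A=\Gamma^{-1}A\Phi\in\A_z$. Then
$$
\tilde A^{-1}\Gamma\tilde A=(I+u)\Phi,\qquad u=\tilde A^{-1}(A-\tilde A)\in\U_z .
$$
By \eqref{normal}, $\Phi$ preserves the flag
$T_zM\supset\U_zT_zM\supset\dots\supset\U_z^dT_zM=0$. The maps $\Phi$ and $(I+u)\Phi$
agree on its successive quotients, so that they have the same characteristic polynomial.

(c) If $W=0$, then $Dh=s_0$ a.e.\ and Theorem \ref{t:main}(a) applies. Otherwise, let
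$E_x$ be the span of $\U_xT_xM$. By Lemma \ref{l:nil}, $0\ne E_x\ne T_xM$ and
$Df(y)E_y=E_{fy}$. The spaces $E_x$ are locally spanned by continuous vector fields.
Hence the set where their dimension is minimal is closed, and it is backward invariant.
The dimension is thus constant, and $E$ is a continuous subbundle.

(d) We mollify $h$, as a map into the ambient space of $N$, in finitely many charts.
Gluing the results $h_{i,\ep}$ by a partition of unity $(\chi_i)$ we get smooth maps
$H_\ep\to h$ with
$$
DH_\ep=\sum_i\chi_i\,Dh_{i,\ep}+\sum_i(h_{i,\ep}-h)\otimes D\chi_i .
$$
The second sum tends to $0$ uniformly. Recall that $Dh$ is bounded and lies a.e.\ in the
spaces $\A_x$, which are affine and continuous in $x$. It follows that $DH_\ep$ is bounded
and $\dist(DH_\ep(x),\A_x)\to0$ uniformly. The same holds for the composition $h_\ep$ of
$H_\ep$ with the nearest point projection onto $N$. By Lemma \ref{l:nil},
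$|Dh_\ep\,v|\ge c|v|$ for small $\ep$. Thus $h_\ep$ is a covering map homotopic to the
homeomorphism $h$, and so it is a diffeomorphism. The inverses $h_\ep^{-1}$ are uniformly
Lipschitz, and hence $h^{-1}$ is Lipschitz.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Shears}
All our families arise in the same way. Let $F_0$ be an expanding map or an Anosov
diffeomorphism of $\te^k\times\te^k$ and let $\Psi\colon\te^k\to\er^k$ be continuous. Set
\begin{equation}\label{shear}
h_t(x,y)=(x,\,y+t\Psi(x)),\qquad F_t=h_t\circ F_0\circ h_t^{-1}.
\end{equation}
The maps $h_t$ preserve volume and form a one-parameter group.

\begin{lemma}\label{l:countable}
Let $0\le\ep<1$ and $\Psi\notin C^{1+\ep}$. Then for each $t$ there are only countably
many $t'$ such that $F_t$ and $F_{t'}$ are conjugate by a $C^{1+\ep}$ diffeomorphism.
\end{lemma}

\begin{proof}
Since $F_0$ is expansive, two homeomorphisms which commute with $F_0$ and are
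sufficiently close in $C^0$ coincide. By separability, only countably many homeomorphisms
commute with $F_0$. If $H'$ is a $C^{1+\ep}$ diffeomorphism with
$H'\circ F_t=F_{t'}\circ H'$, then $h_{t'}^{-1}\circ H'\circ h_t$ is one of them. If
another pair $(t'',H'')$ leads to the same one, then $h_{t''-t'}=H''\circ(H')^{-1}$ is
$C^{1+\ep}$. This forces $t''=t'$.
\end{proof}

In the next two subsections we use the functions
$$
\sigma(x)=4x+\frac{\sin2\pi x}{2\pi},\qquad
\kappa(x)=5-\sigma'(x)=2\sin^2\pi x,\qquad \ff(x)=\sin^4\pi x .
$$
We have $3\le\sigma'\le5$, and $\sigma'=5$ only at the integers. Moreover,
\begin{equation}\label{howphi}
\ff'(x)=\pi\kappa(x)\sin2\pi x .
\end{equation}
In particular, $|\ff'|\le\pi\kappa$ everywhere and $\ff'>0$ on $(0,\frac12)$.

\subsection{Expanding maps}\label{s:exp}
On $\te^2$ consider
$$
F_t(x,y)=\bigl(\sigma(x),\,5y+t\ff(x)\bigr).
$$
This map is expanding for the metric $dx^2+\delta^2dy^2$ if $\delta=\delta(t)$ is small.
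The function
$$
\Psi=-\sum_{k=0}^\infty5^{-k-1}\ff\circ\sigma^k
$$
satisfies $\Psi\circ\sigma-5\Psi=\ff$, so that \eqref{shear} holds. The numbers
$E_k=5^{-k}(\sigma^k)'(x)$ are positive, $E_0=1$, and by \eqref{howphi}
$$
5^{-k-1}|(\ff\circ\sigma^k)'(x)|\le\pi\,5^{-k-1}\kappa(\sigma^kx)\,(\sigma^k)'(x)
=\pi(E_k-E_{k+1}).
$$
Hence $\Psi$ is $\pi$-Lipschitz.

Suppose that $\Psi\in C^1$. As $\Psi$ is even, $\Psi'(0)=0$. We also have
$$
-\Psi'(x)=\frac{\ff'(x)}5-\Bigl(1-\frac{\kappa(x)}5\Bigr)\Psi'(\sigma(x)).
$$
Define $x_k\in(0,\frac12)$ by $\sigma(x_0)=1$ and $\sigma(x_{k+1})=x_k$. Then
$x_k\le3^{-k}$ and
$$
-\Psi'(x_n)\ge\frac{\ff'(x_0)}5\prod_{k=1}^\infty\Bigl(1-\frac{\kappa(x_k)}5\Bigr)>0 .
$$
Letting $n\to\infty$ we reach a contradiction. Thus $\Psi\notin C^1$.

\subsection{Anosov diffeomorphisms}\label{s:anosov}
We write points of $\te^2$ as $x=(x_0,x_{-1})$ and set
$$
\begin{gathered}
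G(x)=(\sigma(x_0)-x_{-1},\,x_0),\qquad B(y)=(5y_0-y_{-1},\,y_0),\\
F_t(x,y)=\bigl(G(x),\,By+t(\ff(x_0),0)\bigr).
\end{gathered}
$$
These maps are analytic and preserve volume. We write $G^k(x)=(x_k,x_{k-1})$. A tangent
vector $(u_0,u_{-1})$ at $x$ is mapped by $DG^k$ to $(u_k,u_{k-1})$, where
\begin{equation}\label{variation}
u_{k+1}+u_{k-1}=\sigma'(x_k)\,u_k .
\end{equation}
If $|u_{k-1}|\le|u_k|$, then $|u_{k+1}|\ge2|u_k|$, and symmetrically for the reversed
time. By the cone criterion \cite{KH}, $G$ is Anosov, and hence so is $F_0$. The
off-diagonal block of $DF_t$ becomes arbitrarily small after rescaling the metric in
$y$. Thus all $F_t$ are Anosov.

Let $\mu=(5+\sqrt{21})/2$, so that $\mu+\mu^{-1}=5$, and define
$$
\psi(x)=-\frac1{\mu-\mu^{-1}}\sum_{k\in\zet}\mu^{-|k|}\ff(x_k).
$$
Then
\begin{equation}\label{second}
\psi(G(x))+\psi(G^{-1}(x))-5\psi(x)=\ff(x_0),
\end{equation}
which means that \eqref{shear} holds with $\Psi=(\psi,\psi\circ G^{-1})$.

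Let us check that $\psi$ is Lipschitz. For a solution of \eqref{variation} set
$E_k=\mu^{-k}(u_k-\mu^{-1}u_{k-1})$. Then
\begin{equation}\label{telescope}
E_k-E_{k+1}=\mu^{-k-1}\kappa(x_k)\,u_k .
\end{equation}
If $0\le u_{i-1}\le u_i$ for some $i$, the solution is nondecreasing from there on and
\begin{equation}\label{compare}
0\le(1-\mu^{-1})\mu^{-k}u_k\le E_k\le\mu^{-k}u_k,\qquad k\ge i .
\end{equation}
For the initial vectors $(1,0)$ and $(1,1)$ we deduce from \eqref{howphi} and
\eqref{telescope} that
$$
\sum_{k\ge0}\mu^{-k}|\ff'(x_k)u_k|\le\pi\mu E_0\le\pi\mu .
$$
By linearity this sum is at most $C(|u_0|+|u_{-1}|)$ for every solution. Since the
recursions for $x_k$ and $u_k$ are reversible, the terms with $k<0$ are estimated in the
same way. Thus the partial sums of the series for $\psi$ are uniformly Lipschitz.

To see that $\psi\notin C^1$ we need a homoclinic orbit. Let $\delta_{k0}$ be the
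Kronecker symbol. The map
$$
(x_k)_k\mapsto\bigl(\sigma^{-1}(x_{k+1}+x_{k-1}+\delta_{k0})\bigr)_k
$$
preserves the set $\{0\le x_k\le\frac12,\ \sum_kx_k\le1\}\subset\ell^1(\zet)$ and contracts
it by the factor $\frac23$. Here we use that $\sigma(0)=0$, $\sigma(\frac12)=2$ and
$\sigma'\ge3$. The fixed point defines an orbit of $G$ such that
$$
G^k(x)\to0\ \text{ as }|k|\to\infty,\qquad \sum_k\kappa(x_k)<\infty,\qquad
\ff'(x_k)\ge0 .
$$
Moreover, $x_0>0$ and $0<x_1\le\frac13$, so that $\ff'(x_1)>0$.

Given $n\ge1$, let $(u_k)$ solve \eqref{variation} along this orbit with $u_{-n-1}=0$ and
$u_{-n}=\mu^{-n}$. Then $E_{-n}=1$, and by \eqref{telescope} and \eqref{compare}
$$
\Bigl(1-\frac{\kappa(x_k)}{\mu-1}\Bigr)E_k\le E_{k+1}\le E_k,\qquad k\ge-n .
$$
Since $\kappa\le2<\mu-1$ and $\sum_k\kappa(x_k)<\infty$, we obtain
\begin{equation}\label{twosided}
c\le\mu^{-k}u_k\le2,\qquad k\ge-n,
\end{equation}
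with $c>0$ independent of $n$.

Suppose that $\psi\in C^1$. As $\psi$ is even, $D\psi(0)=0$. Set
$$
v_k=D\psi(G^k(x))(u_k,u_{k-1}),\qquad Z_k=\mu^{-k}(v_{k+1}-\mu^{-1}v_k).
$$
Differentiating \eqref{second} we get $Z_k-Z_{k-1}=\mu^{-k}\ff'(x_k)u_k$, and hence
$$
Z_n-Z_{-n}\ge c\,\ff'(x_1)>0 .
$$
However, $|v_k|\le C\mu^k|D\psi(G^k(x))|$ for $k\ge-n$ by \eqref{twosided}. Therefore
$Z_{\pm n}\to0$ as $n\to\infty$, which is a contradiction.

\begin{proof}[Proof of Theorem \ref{t:example}]
In Subsections \ref{s:exp} and \ref{s:anosov} the function $\Psi$ is Lipschitz and not
$C^1$. The bi-Lipschitz map $h_{t'-t}$ conjugates $F_t$ to $F_{t'}$, and Lemma
\ref{l:countable} with $\ep=0$ gives the rest.
\end{proof}

\subsection{Finite smoothness}
Fix an integer $r\ge2$. Let $L(x_0,x_{-1})=(4x_0-x_{-1},x_0)$. This automorphism of
$\te^2$ fixes $0$ and $z^*=(\frac12,\frac12)$. Its eigenvalues are $\lambda^{\pm1}$, where
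now $\lambda=2+\sqrt3$. We use linear coordinates near $0$ in which
$L(u,v)=(\lambda u,\lambda^{-1}v)$, and we set
$$
B=L^{5r^2},\qquad\mu=\lambda^{5r^2}.
$$
Choose an orbit $O$ of $L$ which tends to $0$ in the future and to $z^*$ in the past. Let
$Q=[-\eta,\eta]^2$ be so small that $z^*\notin Q$ and that $O\cap Q$ is a forward tail of
$O$ contained in $\{u=0\}$. Take $\chi,\vartheta\in C_c^\infty((-\eta,\eta))$ such that
$0\le\chi\le1$ and $\vartheta'\ge-\frac12$, with $\chi=1$ and
$\vartheta(u)=(\mu^2/\lambda-1)u$ near $0$. Define
$$
G(u,v)=L\bigl(u+\chi(v)\vartheta(u),\,v\bigr)\ \text{ in }Q,\qquad G=L\ \text{ outside }Q.
$$
In the eigenbasis of $L$, the matrix $DG$ is triangular. One diagonal entry is at least
$\lambda/2>1$ and the other is $\lambda^{-1}$. Thus $G$ is a smooth Anosov diffeomorphism.
The set $O$ is an orbit of $G$, and $G(u,v)=(\mu^2u,\lambda^{-1}v)$ in a smaller open square
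$Q'$ centered at $0$. Fix $z=(0,v_0)\in O\cap Q'$.

Let $X$ be the Banach space of all $\psi\in C^1(\te^2)$ for which
$$
\|\psi\|_X:=\|\psi\|_{C^1}+\|\mu\psi-\psi\circ G\|_{C^r}
$$
is finite, the function $\mu\psi-\psi\circ G$ being of class $C^r$.

\begin{lemma}\label{l:packets}
There is a bounded sequence in $X$ which is unbounded in $C^{1+\ep}$ for every $\ep>0$.
\end{lemma}

\begin{proof}
Choose $\beta\in C_c^\infty((-1,1))$ with $\beta(0)=\beta'(0)=1$ and a small constant
$c_0>0$. For $n\ge1$ set
$$
\ell=4rn,\qquad \xi=c_0\mu^{-2n},\qquad\delta=c_0\lambda^{-\ell},\qquad
\zeta(u,v)=\xi\,\beta\Bigl(\frac u\xi\Bigr)\beta\Bigl(\frac{v-v_0}\delta\Bigr).
$$
Note that $\xi\le\delta$. The constants below do not depend on $n$.

The points $G^{-i}(z)$ stay at a positive distance from $Q$ for $i$ larger than some $i_0$,
and $G=L$ outside $Q$. If $c_0$ is small, induction on $i$ shows that for $0\le i\le\ell$ the
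set $G^{-i}(\spt\zeta)$ lies within distance $C\delta\lambda^i\le Cc_0$ of $G^{-i}(z)$, and
that it misses $Q$ if $i>i_0$. On this set $G^i$ is therefore a power of $L$ followed by at
most $i_0$ iterates of $G$. Hence
\begin{equation}\label{backward}
\|\zeta\circ G^i\|_{C^k}\le C\lambda^{ki}\xi^{1-k},\qquad0\le i\le\ell,\quad1\le k\le r.
\end{equation}
For $0\le i\le n$ the set $G^i(\spt\zeta)$ lies in $Q'$, within distance $Cc_0$ of $G^i(z)$.
Since $G$ is linear there,
\begin{equation}\label{forward}
\|\zeta\circ G^{-i}\|_{C^k}\le
C\xi\bigl((\xi\mu^{2i})^{-k}+\lambda^{k(i+\ell)}\bigr),\qquad0\le i\le n,\quad1\le k\le r.
\end{equation}

Define
$$
\psi_n=\sum_{i=1-\ell}^n\mu^i\,\zeta\circ G^{-i}.
$$
By \eqref{backward} and \eqref{forward} with $k=1$,
$$
\|\psi_n\|_{C^1}\le C\sum_{i\ge0}\bigl(\lambda^i\mu^{-i}+\mu^{-i}\bigr)
+C\mu^{-n}\lambda^{(1+4r)n}\le C.
$$
Further,
$$
\mu\psi_n-\psi_n\circ G=\mu^{n+1}\zeta\circ G^{-n}-\mu^{1-\ell}\zeta\circ G^\ell .
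$$
The $C^r$ norms of these two terms are at most
$$
C\mu^{-n}\lambda^{r(1+4r)n}\qquad\text{and}\qquad
C\mu^{-(2r+2)n}\lambda^{4r^2n},
$$
respectively. Both are bounded because $\mu=\lambda^{5r^2}$. Thus $(\psi_n)$ is bounded in
$X$.

The point $z$ is isolated in the closure of $O$. Hence, for small $c_0$, we have
$\psi_n=\zeta$ near $\spt\zeta$. The derivative $\partial_u\psi_n$ equals $1$ at $(0,v_0)$
and $0$ at $(\xi,v_0)$, so that $\|\psi_n\|_{C^{1+\ep}}\ge c\,\xi^{-\ep}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
The sets $\{\psi\in X\colon\|\psi\|_{C^{1+1/k}}\le i\}$, where $i,k\ge2$ are integers, are
closed, convex and symmetric. By Lemma \ref{l:packets} they have empty interior. The Baire
theorem provides $\psi\in X$ which belongs to no $C^{1+\ep}$, $\ep>0$. Let $w\ne0$ satisfy
$Bw=\mu w$. We use \eqref{shear} with $F_0=G\times B$ and $\Psi=\psi w$. Then
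$$
F_t(x,y)=\bigl(G(x),\,By+t(\psi(G(x))-\mu\psi(x))w\bigr)
$$
is a $C^r$ diffeomorphism. It is conjugate to $F_0$ by the $C^1$ diffeomorphism $h_t$, and in
particular it is Anosov. We apply Lemma \ref{l:countable} with $\ep=1/k$, $k=2,3,\dots$ For
all $t$ outside a countable set, $F_t$ and $F_0$ are not conjugate by a $C^{1+\ep}$
diffeomorphism for any $\ep>0$.
\end{proof}

\end{document}
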